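\documentclass[leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,esint}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red,urlcolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}

\begin{document}
\title[Convexity and entire conformal curves]{Entire conformal curves of bounded growth are affine: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ikonen's theorem that an entire conformal curve $\R^n \to \R^m$ with bounded average energy is affine. Stokes' theorem and the inequalities of Young and Jensen show that the average energy in a ball, averaged once more over the radius, is convex in the logarithm of the radius. A bounded convex function on the line is constant, and equality in Jensen's inequality then makes the curve affine. The argument is the same for all $n \geq 2$ and involves only first derivatives of the curve. It also recovers the monotonicity of the average energy without an isoperimetric inequality.
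\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on calibrations and curves}
Orientation-preserving conformal mappings in $\R^n$ solve the equation $\|Df\|^n = \det Df$, where $\|\cdot\|$ denotes the operator norm. Holomorphic curves $\mathbb{C} \to \mathbb{C}^k$ solve $\|Df\|^2 = \star f^{*}\omega_{\mathrm{sym}}$, where $\omega_{\mathrm{sym}}$ is the standard symplectic form and $\star$ is the Hodge star. In both equations, the energy density equals the pullback of a constant-coefficient form.

To describe the common generalization, fix $2 \leq n \leq m$. Following Harvey and Lawson \cite{HL82}, we call a constant-coefficient form $\omega \in \Lambda^n \R^m$ a \emph{calibration} if
\begin{equation}\label{eq:comass}
    |\omega(w_1,\dots,w_n)| \leq 1
    \quad\text{for all orthonormal $w_1,\dots,w_n \in \R^m$.}
\end{equation}
An entire \emph{conformal $\omega$-curve} is a map $F \in \mathcal{C}^1(\R^n,\R^m)$ such that
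\begin{equation}\label{eq:curve}
    \|DF\|^n = \star F^{*}\omega
    \quad\text{at every point of $\R^n$.}
\end{equation}
These maps go back to Smith \cite{Smi11} and Pankka \cite{Pan20}. See Cheng--Karigiannis--Madnick \cite{CKM20}, where they are called Smith maps, and Ikonen--Pankka \cite{IP24} for the basic theory and examples.

\subsection{Energy growth and rigidity}
Given a center $x_0 \in \R^n$, the \emph{average energy} of $F$ is
\begin{equation}\label{eq:h}
    h(r) \coloneqq \fint_{B_r(x_0)} \|DF\|^n \,dx,
    \qquad r > 0.
\end{equation}
The curve has \emph{bounded asymptotic growth} if $\limsup_{r \to \infty} h(r) < \infty$ for some $x_0$. Every Lipschitz curve has this property. Our purpose is to give an elementary and self-contained proof of the following theorem of Ikonen \cite[Theorem 1.1]{Iko25}.

\begin{theorem}\label{thm:main}
Let $2 \leq n \leq m$, let $\omega \in \Lambda^n \R^m$ be a calibration, and let $F \colon \R^n \to \R^m$ be a conformal $\omega$-curve. If $F$ has bounded asymptotic growth, then $F$ is affine.
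\end{theorem}

The same argument yields the monotonicity of $h$ from \cite[Lemma 3.1]{Iko25} and the dichotomy of \cite[Corollary 1.2]{Iko25}. In particular, the upper limit above is a limit, so our definition of bounded growth agrees with the one in \cite{Iko25}.

\begin{corollary}\label{cor:growth}
Let $F \colon \R^n \to \R^m$ be a conformal $\omega$-curve for a calibration $\omega \in \Lambda^n \R^m$, and let $x_0 \in \R^n$. Then $h$ is non-decreasing, and $h'(r) > 0$ unless $F$ is affine on $B_r(x_0)$. If $F$ is not affine, then $h$ is strictly increasing for large radii and tends to infinity.
\end{corollary}

\subsection{Earlier work and the method}
The proof in \cite{Iko25} obtains the monotonicity of $h$ from the isoperimetric inequality for conformal curves \cite{IP24}, which rests on Almgren's sharp inequality for integral currents \cite{Alm86}. A blow-down analysis then shows that a non-constant curve of bounded growth is proper. The monotonicity formula for area-minimizing currents identifies its image as a plane, and Liouville's theorems finish the proof.

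For $n \geq 3$, a second route is available from Ikonen's recent work on singular sets. The frequency monotonicity in \cite[Theorem 1.7]{Iko26} says that, for a non-constant curve, the logarithm of the spherical mean of $\|DF\|^n$ is convex in $\log r$. Together with the description of curves of constant frequency \cite[Theorem 1.9]{Iko26}, this implies Theorem~\ref{thm:main}. The proof of the frequency monotonicity uses the regularity theory of $n$-harmonic maps, a Bochner-type identity, and the subharmonicity of $\|DF\|^{(n-2)/2}$ established in \cite{IP24} by means of \cite{Alm86}.

Our observation is that a weaker convexity property suffices, and that this property follows directly from \eqref{eq:curve}. We show that
\[
    \frac{1}{r}\int_0^r h(s)\,ds
    \quad\text{is a convex function of $\log r$.}
\]
The proof needs no currents, compactness arguments or elliptic regularity, and no classification of conformal mappings. Critical points of $F$ require no separate treatment.

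The ingredients are classical. Inequality \eqref{eq:stokes} below is a boundary form of the Caccioppoli inequality for quasiregular curves; compare \cite{Pan20}. Convexity of integral means in $\log r$ goes back to Hardy \cite{Har15}, and the comparison of a scaled energy with a scaled boundary norm in \eqref{eq:young} is in the spirit of the monotonicity formula of Weiss \cite{Wei99}.

Section~\ref{sec:lemma} proves the convexity together with its equality case. Section~\ref{sec:proofs} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:growth}.

\section{A convexity lemma}\label{sec:lemma}

\begin{lemma}\label{lemma:convex}
Let $F \colon \R^n \to \R^m$ be a conformal $\omega$-curve for a calibration $\omega \in \Lambda^n \R^m$, let $x_0 \in \R^n$, and let $h$ be as in \eqref{eq:h}. Define $u \colon \R \to [0,\infty)$ by
\[
    u(\log r) = \frac{1}{r}\int_0^r h(s)\,ds.
\]
Then $u \in \mathcal{C}^2(\R)$ and $u'' \geq 0$. If $u''(\log r) = 0$ for some $r > 0$, then $F$ is affine on $B_r(x_0)$.
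\end{lemma}

\begin{proof}
After translations, we may assume that $x_0 = 0$ and $F(0) = 0$. Write $B_r = B_r(0)$ and $\lambda = \|DF\|$, and let $\sigma$ be the uniform probability measure on $\Sph$. Set
\[
    a(r) = \int_{\Sph} \lambda(rv)^n \,d\sigma(v)
    \quad\text{and}\quad
    b(r) = \frac{1}{r}\int_0^r a(s)\,ds.
\]
In polar coordinates, $h(r) = n r^{-n}\int_0^r s^{n-1} a(s)\,ds$. As $a$ is continuous on $[0,\infty)$, the functions $h$ and $b$ are bounded near $0$ and continuously differentiable on $(0,\infty)$, with
\begin{equation}\label{eq:ode}
    r h' = n(a-h)
    \quad\text{and}\quad
    r b' = a-b.
\end{equation}
Hence $r(nb-h)$ has derivative $(n-1)h$ and tends to zero as $r \to 0$. This shows that $(n-1)\,u(\log r) = nb(r)-h(r)$. Applying $r\frac{d}{dr}$ twice and using \eqref{eq:ode} each time, we find that $u \in \mathcal{C}^2(\R)$ and
\begin{equation}\label{eq:second}
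\begin{split}
    u'(\log r) &= \frac{n}{n-1}\bigl( h(r)-b(r) \bigr),
    \\
    u''(\log r) &= \frac{n}{n-1}\bigl( (n-1)a(r) + b(r) - n h(r) \bigr).
\end{split}
\end{equation}
So we need to prove that $nh \leq (n-1)a + b$.

Consider the $(n-1)$-form $\tau_y = \frac{1}{n}\,\omega(y,\cdot,\dots,\cdot)$ on $\R^m$. Since $\omega$ has constant coefficients, $d\tau = \omega$. By \eqref{eq:comass} and Gram--Schmidt orthogonalization, $|\omega(w_1,\dots,w_n)| \leq |w_1|\cdots|w_n|$ for arbitrary vectors $w_1,\dots,w_n$. Thus \eqref{eq:curve} and Stokes' theorem give
\begin{equation}\label{eq:stokes}
    \int_{B_r} \lambda^n \,dx
    = \int_{B_r} F^{*}\omega
    = \int_{\partial B_r} F^{*}\tau
    \leq \frac{1}{n}\int_{\partial B_r} \lambda^{n-1}|F| \,d\mathcal{H}^{n-1}.
\end{equation}
(The second equality passes from smooth maps to $\mathcal{C}^1$ maps by mollification.) We divide by $|B_r| = \frac{r}{n}\mathcal{H}^{n-1}(\partial B_r)$ and apply Young's inequality, $n\alpha^{n-1}\beta \leq (n-1)\alpha^n + \beta^n$ for $\alpha,\beta \geq 0$, to obtain
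\begin{equation}\label{eq:young}
\begin{split}
    n h(r)
    &\leq \int_{\Sph} n\,\lambda(rv)^{n-1}\,\frac{|F(rv)|}{r} \,d\sigma(v)
    \\
    &\leq (n-1)a(r) + \int_{\Sph} \left|\frac{F(rv)}{r}\right|^n d\sigma(v).
\end{split}
\end{equation}
For each $v \in \Sph$, the vector $F(rv)/r$ is the mean of $s \mapsto DF(sv)v$ over $[0,r]$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
    \left|\frac{F(rv)}{r}\right|^n
    \leq \frac{1}{r}\int_0^r |DF(sv)v|^n \,ds
    \leq \frac{1}{r}\int_0^r \lambda(sv)^n \,ds.
\end{equation}
The $\sigma$-integral of the right-hand side is $b(r)$. Therefore $nh(r) \leq (n-1)a(r) + b(r)$, and $u'' \geq 0$ by \eqref{eq:second}.

Suppose that $u''(\log r) = 0$. Then equality holds throughout \eqref{eq:jensen} for $\sigma$-almost every $v$, and by continuity for every $v \in \Sph$. Since $n \geq 2$, the function $w \mapsto |w|^n$ is strictly convex on $\R^m$. Equality in Jensen's inequality thus forces the continuous map $s \mapsto DF(sv)v$ to be constant on $[0,r]$, with value $DF(0)v$. Integrating in $s$ gives $F(x) = DF(0)x$ for every $x \in B_r$.
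\end{proof}

\section{Proof of the main results}\label{sec:proofs}

Let $u$ be the function from Lemma~\ref{lemma:convex}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $h$ is bounded for large radii by assumption, and on bounded intervals because $DF$ is continuous. Hence $u$ is a bounded convex function on $\R$, and so it is constant. By Lemma~\ref{lemma:convex}, the curve is affine on $B_r(x_0)$ for every $r > 0$, and therefore on $\R^n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
The convex function $u$ is bounded on $(-\infty,0]$, so $u' \geq 0$. Differentiating $r\,u(\log r) = \int_0^r h(s)\,ds$ twice gives
\[
    r h'(r) = u'(\log r) + u''(\log r) \geq u''(\log r).
\]
By Lemma~\ref{lemma:convex}, the right-hand side is non-negative, and it is positive unless $F$ is affine on $B_r(x_0)$. If $F$ is not affine, it follows that $h'(r) > 0$ for all large $r$, and Theorem~\ref{thm:main} shows that the limit of $h$ is infinite.
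\end{proof}

\begin{remark}
The calibration was used only to obtain the inequality between the outer terms of \eqref{eq:stokes}. That inequality also holds for weakly conformal $n$-harmonic maps, a larger class studied for instance in \cite{Ili26}. These are the maps $F \in \mathcal{C}^1(\R^n,\R^m)$ for which $DF^{T}DF = \lambda^2 I$ and $\operatorname{div}(\lambda^{n-2}DF) = 0$ weakly, where $\lambda = \|DF\|$. Indeed, testing the equation with $\eta F$ for $\eta \in \mathcal{C}^\infty_c(\R^n)$ gives
\[
    n\int_{\R^n} \eta\,\lambda^n \,dx
    = -\int_{\R^n} \lambda^{n-2}\langle F, DF\,\nabla\eta\rangle \,dx
    \leq \int_{\R^n} \lambda^{n-1}|F|\,|\nabla\eta| \,dx,
\]
and we let radially non-increasing cut-offs $\eta$ tend to the characteristic function of $B_r$. Consequently, Theorem~\ref{thm:main} and Corollary~\ref{cor:growth} hold for these maps as well.
\end{remark}

\end{document}
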